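\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\flip}{\boldsymbol{\sigma}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\IM}{\overline{\mathrm{im}\,\Pi}}
\newcommand{\Linf}{L^\infty}
\newcommand{\Ltwo}{L^2}
\newcommand{\Lone}{L^1}
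\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\fN}{\mathfrak{N}}

\numberwithin{equation}{section}

\title[Integrable homomorphisms of quantum groups]{Integrable homomorphisms of quantum groups:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasprzak, Khosravi and So{\l}tan proved that the action associated to a homomorphism $\Pi\colon\mathbb{H}\to\mathbb{G}$ of locally compact quantum groups is integrable exactly when the dual of $\mathbb{H}/\!\ker\Pi$ is open in $\widehat{\mathbb{H}}$ and $\mathbb{H}/\!\ker\Pi$ is canonically isomorphic to $\overline{\mathrm{im}\,\Pi}$. We give a short proof of this theorem, without crossed products, dual weights or canonical implementations.

We show directly that integrability is equivalent to $\Pi$ having a normal extension to the group von Neumann algebras, and to the existence of an equivariant normal unital completely positive map $L^\infty(\mathbb{H})\to L^\infty(\mathbb{G})$. The two conditions in the theorem are this criterion for the two factors $\mathbb{H}\to\mathbb{H}/\!\ker\Pi\to\mathbb{G}$ of $\Pi$. We also recover the description of closed quantum subgroups as the Woronowicz-closed ones which act integrably.
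\end{abstract}

\maketitle

\section{Introduction}

Many basic notions of the theory of locally compact groups have counterparts for the locally compact quantum groups of Kustermans and Vaes (\cite{KV,KVvN}). Among them are actions (\cite{impl}), homomorphisms (\cite{MRW}), closed subgroups (\cite{impr,DKSS}) and open subgroups (\cite{open}). These notions were tied together by Kasprzak, Khosravi and So{\l}tan in \cite{KKS}. Their main theorem (\cite[Theorems 6.1--6.3]{KKS}) says that the action of $\HH$ on $\Linf(\GG)$ defined by a homomorphism $\Pi\colon\HH\to\GG$ is integrable if and only if the dual of $\HH/\!\ker\Pi$ is open in $\hh{\HH}$ and $\HH/\!\ker\Pi\cong\IM$. For groups this means that the kernel is compact and that the quotient by it is mapped homeomorphically onto a closed subgroup.

In this paper we give a simpler proof of that theorem, in the same generality. The original proof identifies the bicharacter of $\Pi$ with the canonical implementation of the action, by adapting the proof of \cite[Proposition 4.3]{impl}. Both implications then go through Vaes' criterion \cite[Theorem 5.3]{impl}, which expresses integrability by a map from the crossed product to the basic construction. The proof also needs an integrability test for ergodic actions, co-duality of coideals, and two theorems of \cite{open}: that open quantum subgroups are closed, and that openness can be detected by Haar weights. For closed quantum subgroups the argument is credited in \cite{KKS} to De Commer (see \cite{DC} for the theory of Galois coactions). The first step can now also be approached through Krajczok's theorem that canonical implementations are compatible with homomorphisms (\cite{Kraj}). Later work known to us, such as \cite{CHK}, quotes the results of \cite{KKS} rather than reproving them.

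We use none of these tools, and rely instead on two observations. The first is that when $\Pi$ extends to a normal homomorphism $\Linf(\hh{\HH})\to\Linf(\hh{\GG})$, one can write down an equivariant normal unital completely positive map $\Linf(\HH)\to\Linf(\GG)$. It sends elements of finite left Haar weight to integrable elements, so the action is integrable. Conversely, integrable elements give intertwiners into the regular representation of $\HH$, and these give the normal extension. The second observation is that each of the two conditions in the theorem asserts the existence of such an extension, for $\HH\to\HH/\!\ker\Pi$ and for $\HH/\!\ker\Pi\to\GG$ respectively. One criterion therefore proves everything.

Several ingredients are borrowed. The intertwiners are the usual coefficient operators of a square integrable representation, as in Rieffel's \cite[Theorem 7.14]{Rie} and its quantum version by Buss and Meyer \cite[Theorem 3.8]{BM}. One factor of our completely positive map is convolution by a trace class operator, studied in \cite{HNR}. The computation in Lemma \ref{inj} is modeled on those for group-like projections in \cite[Section 2]{open}. The equivalence of integrability with the existence of a normal extension is itself implicit in \cite{KKS}. Our contribution is its direct proof and the reduction of the theorem to it. All of these steps are proved below.

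The paper is arranged as follows. Section \ref{Prel} lists the standard facts we need. In Section \ref{ImKer} we recall the quantum groups $\HH/\!\ker\Pi$ and $\IM$ and restate the two conditions. The integrability criterion is proved in Section \ref{Crit}. Section \ref{Main} contains the theorem and its consequence for closed quantum subgroups, and the Appendix treats classical groups. The further results of \cite{KKS} which recognize open and compact quantum subgroups by a single square integrable element are neither used nor reproved.

\section{Preliminaries}\label{Prel}

We write $\vtens$ for the tensor product of von Neumann algebras and $\flip$ for the flip. Scalar products are linear on the right, and $\omega_{\zeta,\xi}(x)=\langle\zeta|x\xi\rangle$.

\subsection{Locally compact quantum groups}

We work with the theory of \cite{KV,KVvN,mnw} in the right-handed conventions of \cite{DKSS,KKS}. A locally compact quantum group $\GG$ has a von Neumann algebra $\Linf(\GG)\subset\B(\Ltwo(\GG))$ with predual $\Lone(\GG)$, a comultiplication $\Delta_\GG$ and a left Haar weight $\varphi_\GG$. This weight is normal, semifinite and faithful (n.s.f.), and
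\begin{equation}\label{inv}
\varphi_\GG\bigl((\omega\tens\id)\Delta_\GG(a)\bigr)=\omega(\I)\varphi_\GG(a)
\end{equation}
for $\omega\in\Lone(\GG)_+$ and $a\geq0$ with $\varphi_\GG(a)<\infty$. We put $\fN_\GG=\{b\in\Linf(\GG)\mid\varphi_\GG(b^*b)<\infty\}$.

The right regular representation $\ww^\GG\in\Linf(\hh{\GG})\vtens\Linf(\GG)$ satisfies
\[
\Delta_\GG(x)=\ww^\GG(x\tens\I){\ww^\GG}^*,\qquad
\Delta_{\hh{\GG}}(y)=\flip\bigl({\ww^\GG}^*(\I\tens y)\ww^\GG\bigr),\qquad
\ww^{\hh{\GG}}=\flip({\ww^\GG}^*).
\]
The slices $(\id\tens\omega)\ww^\GG$ by normal functionals are $\sigma$-weakly dense in $\Linf(\hh{\GG})$. The slices $(\phi\tens\id)\ww^\GG$ are norm dense in $\C_0(\GG)$ and $\sigma$-weakly dense in $\Linf(\GG)$. We need four more standard facts.
\begin{enumerate}
\item[(F1)] Every left invariant n.s.f.~weight on $\Linf(\GG)$ is a multiple of $\varphi_\GG$ (\cite[Section 1]{KVvN}).
\item[(F2)] $\Linf(\hh{\GG})\cap\Linf(\GG)'=\CC\I$ (\cite[Proposition 4.7]{mnw}).
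\item[(F3)] Isomorphisms dualize (uniqueness of Haar weights and Pontryagin duality). Precisely, the formula $(\id\tens\chi)\ww^{\GG_1}=(\hh{\chi}\tens\id)\ww^{\GG_2}$ defines a bijection between comultiplication preserving $*$-isomorphisms $\chi\colon\Linf(\GG_1)\to\Linf(\GG_2)$ and comultiplication preserving $*$-isomorphisms $\hh{\chi}\colon\Linf(\hh{\GG}_2)\to\Linf(\hh{\GG}_1)$.
\item[(F4)] There is a linear map $\lambda\colon\fN_\GG\to\Ltwo(\GG)$ with $\|\lambda(b)\|^2=\varphi_\GG(b^*b)$ such that
\[
\lambda\bigl((\omega\tens\id)\Delta_\GG(b)\bigr)=(\id\tens\omega)({\ww^\GG}^*)\lambda(b),\qquad b\in\fN_\GG,\ \omega\in\Lone(\GG).
\]
\end{enumerate}
Fact (F4) is the equivalence of the left and right regular representations. Indeed, the GNS map $\Lambda$ of $\varphi_\GG$ and the left regular representation $\ww_{\mathrm{L}}$ satisfy $\Lambda\bigl((\omega\tens\id)\Delta_\GG(b)\bigr)=(\omega\tens\id)(\ww_{\mathrm{L}}^*)\Lambda(b)$. Moreover $\ww^\GG=(u\tens\I)\flip(\ww_{\mathrm{L}})(u^*\tens\I)$, where $u=\hh{J}J$ is the product of the modular conjugations (\cite[Section 1, Corollary 2.2 and Proposition 2.15]{KVvN}). So $\lambda=u\Lambda$ will do.

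\subsection{Integrable actions}\label{act}

Let $\alpha\colon\sN\to\sN\vtens\Linf(\HH)$ be a right action of $\HH$ on a von Neumann algebra $\sN$. An element $x\in\sN_+$ is \emph{integrable} if $(\id\tens\varphi_\HH)\alpha(x)$ is bounded, that is, if for some constant $C$
\[
\varphi_\HH\bigl((\omega\tens\id)\alpha(x)\bigr)\leq C\omega(\I),\qquad\omega\in(\sN_*)_+.
\]
The action is \emph{integrable} if such elements are $\sigma$-weakly dense in $\sN_+$. For this it suffices to have a net of integrable elements $f_i$ increasing to $\I$. Indeed, for $x\in\sN_+$ the elements $f_ixf_i\leq\|x\|f_i$ are then integrable and converge $\sigma$-weakly to $x$. The action is \emph{free} if the slices $(\omega\tens\id)\alpha(x)$, with $x\in\sN$ and $\omega\in\sN_*$, generate $\Linf(\HH)$.

\subsection{Homomorphisms of quantum groups}\label{hom}

Following \cite{MRW}, we describe a homomorphism $\Pi\colon\HH\to\GG$ by its \emph{bicharacter}. This is a unitary $V\in\Linf(\hh{\GG})\vtens\Linf(\HH)$ with
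\[
(\id\tens\Delta_\HH)V=V_{12}V_{13},\qquad(\Delta_{\hh{\GG}}\tens\id)V=V_{23}V_{13}.
\]
The bicharacter of the identity homomorphism is $\ww^\GG$. By the formula for $\Delta_{\hh{\GG}}$, the second equation can be written as
\begin{equation}\label{pent}
V_{23}\ww^\GG_{12}=\ww^\GG_{12}V_{13}V_{23}.
\end{equation}
The \emph{action associated to $\Pi$} is
\[
\alpha\colon\Linf(\GG)\longrightarrow\Linf(\GG)\vtens\Linf(\HH),\qquad\alpha(x)=V(x\tens\I)V^*.
\]

\begin{definition}
A \emph{normal extension} of $\Pi$ is a normal unital $*$-homomorphism $\gamma\colon\Linf(\hh{\HH})\to\Linf(\hh{\GG})$ such that $(\gamma\tens\id)\ww^\HH=V$.
\end{definition}

The range of a normal extension is the $\sigma$-weak closure of $\{(\id\tens\omega)V\mid\omega\in\Lone(\HH)\}$. A normal extension also preserves comultiplications, as one sees by slicing the last leg of
\[
(\Delta_{\hh{\GG}}\circ\gamma\tens\id)\ww^\HH=V_{23}V_{13}=\bigl((\gamma\tens\gamma)\circ\Delta_{\hh{\HH}}\tens\id\bigr)\ww^\HH.
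\]
In the same way, a normal unital $*$-homomorphism $\chi\colon\Linf(\GG)\to\Linf(\HH)$ with $(\id\tens\chi)\ww^\GG=V$ preserves comultiplications.

\subsection{Closed and open quantum subgroups}

The homomorphism $\Pi$ identifies $\HH$ with a \emph{closed} quantum subgroup of $\GG$ if it has an injective normal extension (\cite{impr,DKSS}). It identifies $\HH$ with a \emph{Woronowicz-closed} quantum subgroup if the slices $(\phi\tens\id)V$, $\phi\in\Lone(\hh{\GG})$, form a norm dense subset of $\C_0(\HH)$ (\cite[Theorem 3.6]{DKSS}). It identifies $\HH$ with an \emph{open} quantum subgroup if $V=(\id\tens\Theta)\ww^\GG$ for a surjective normal $*$-homomorphism $\Theta\colon\Linf(\GG)\to\Linf(\HH)$ (\cite[Definition 2.2 and Remark 3.7]{open}).

\section{Image, kernel and factorization of a homomorphism}\label{ImKer}

Fix a homomorphism $\Pi\colon\HH\to\GG$ with bicharacter $V$ and associated action $\alpha$.

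\subsection{The quantum groups $\HH/\!\ker\Pi$ and $\IM$}

The $\sigma$-weak closures of the two spaces of slices of $V$ are von Neumann algebras (\cite[Theorem 1.6]{mu}). They are invariant under the comultiplications, unitary antipodes and scaling groups (\cite[Lemma 1.2]{open}, applied to $V$ and to $\flip(V^*)$). By the theorem of Baaj and Vaes \cite[Proposition 10.5]{BV}, such a subalgebra is a locally compact quantum group under the restricted comultiplication. This is how $\KK=\HH/\!\ker\Pi$ and $\LL=\IM$ are defined in \cite[Section 4]{KKS}:
\begin{align*}
\Linf(\KK)&=\overline{\bigl\{(\phi\tens\id)V\mid\phi\in\Lone(\hh{\GG})\bigr\}}\subset\Linf(\HH),\\
\Linf(\hh{\LL})&=\overline{\bigl\{(\id\tens\omega)V\mid\omega\in\Lone(\HH)\bigr\}}\subset\Linf(\hh{\GG}),
\end{align*}
with $\sigma$-weak closures. In particular $V\in\Linf(\hh{\LL})\vtens\Linf(\KK)$.

The inclusion $\Linf(\KK)\subset\Linf(\HH)$, which we suppress from the notation, makes $\hh{\KK}$ a closed quantum subgroup of $\hh{\HH}$ with bicharacter $\flip({\ww^\KK}^*)$. As in \cite{KKS}, the phrase ``$\hh{\KK}$ is open in $\hh{\HH}$'' refers to this embedding. Flipping legs and taking adjoints, we see that it means that
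\begin{equation}\label{Theta}
(\Theta\tens\id)\ww^\HH=\ww^\KK
\end{equation}
for a surjective normal $*$-homomorphism $\Theta\colon\Linf(\hh{\HH})\to\Linf(\hh{\KK})$. Again as in \cite{KKS}, we write $\HH/\!\ker\Pi\cong\IM$ if
\begin{equation}\label{chi}
(\id\tens\chi)\ww^\LL=V
\end{equation}
for a $*$-isomorphism $\chi\colon\Linf(\LL)\to\Linf(\KK)$.

\subsection{The two factors of $\Pi$}

We consider the following two homomorphisms.
\begin{itemize}
\item $Q\colon\HH\to\KK$ has bicharacter $\ww^\KK$, viewed in $\Linf(\hh{\KK})\vtens\Linf(\HH)$. Its associated action is the restriction of $\Delta_\HH$ to $\Linf(\KK)$.
\item $\Pi_0\colon\KK\to\GG$ has bicharacter $V$, viewed in $\Linf(\hh{\GG})\vtens\Linf(\KK)$. Its associated action is $\alpha$, which thus takes values in $\Linf(\GG)\vtens\Linf(\KK)$.
\end{itemize}

\begin{lemma}\label{inj}
Any normal extension $\gamma_0$ of $\Pi_0$ is injective.
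\end{lemma}

\begin{proof}
We represent $\Linf(\KK)$ and $\Linf(\hh{\KK})$ on $\Ltwo(\KK)$. Write $\ker\gamma_0=q\Linf(\hh{\KK})$ with $q$ a central projection, and let $p=\I-q$. Since $\gamma_0$ preserves comultiplications, $\gamma_0\tens\gamma_0$ annihilates $\Delta_{\hh{\KK}}(q)$. As $\gamma_0\tens\gamma_0$ is injective on the corner cut out by $p\tens p$, we get $\Delta_{\hh{\KK}}(q)(p\tens p)=0$. By the formula for $\Delta_{\hh{\KK}}$ this says that
\[
(\I\tens q)\ww^\KK(p\tens p)=0.
\]
Applying $\gamma_0\tens\id$ gives $(\I\tens q)V(\I\tens p)=0$. The slices $(\phi\tens\id)V$ are $\sigma$-weakly dense in $\Linf(\KK)$, so $q\Linf(\KK)p=0$. Hence $p$ commutes with $\Linf(\KK)$, and it is a scalar by (F2). Since $\gamma_0(p)=\I$, we have $p=\I$.
\end{proof}

\begin{proposition}\label{dict}
\leavevmode
\begin{enumerate}
\item $\hh{\HH/\!\ker\Pi}$ is open in $\hh{\HH}$ if and only if $Q$ has a normal extension.
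\item $\HH/\!\ker\Pi\cong\IM$ if and only if $\Pi_0$ has a normal extension.
\end{enumerate}
\end{proposition}

\begin{proof}
Ad (1). Equation \eqref{Theta} says that $\Theta$ is a normal extension of $Q$. Any such extension is surjective, because its range contains all slices $(\id\tens\omega)\ww^\KK$.

Ad (2). If $\chi$ is an isomorphism satisfying \eqref{chi}, then it preserves comultiplications. Its dual $\hh{\chi}\colon\Linf(\hh{\KK})\to\Linf(\hh{\LL})\subset\Linf(\hh{\GG})$ from (F3) is a normal extension of $\Pi_0$. Conversely, a normal extension $\gamma_0$ of $\Pi_0$ preserves comultiplications, has range $\Linf(\hh{\LL})$, and is injective by Lemma \ref{inj}. By (F3) we have $\gamma_0=\hh{\chi}$ for an isomorphism $\chi$, and then $(\id\tens\chi)\ww^\LL=(\gamma_0\tens\id)\ww^\KK=V$.
\end{proof}

\section{A criterion for integrability}\label{Crit}

The next theorem will be applied to $\Pi$ and to each of its factors $Q$ and $\Pi_0$.

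\begin{theorem}\label{crit}
Let $\Pi\colon\HH\to\GG$ be a homomorphism of locally compact quantum groups with bicharacter $V$ and associated action $\alpha$. The following are equivalent:
\begin{enumerate}
\item $\alpha$ is integrable;
\item $\Pi$ has a normal extension;
\item there is a normal unital completely positive map $E\colon\Linf(\HH)\to\Linf(\GG)$ such that $\alpha\circ E=(E\tens\id)\circ\Delta_\HH$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). For $\zeta,\xi\in\Ltwo(\GG)$ put $c(\zeta,\xi)=(\omega_{\zeta,\xi}\tens\id)(V^*)\in\Linf(\HH)$. Let $\mathscr{D}$ be the set of vectors $x^{1/2}\zeta_0$ with $x$ integrable and $\|\zeta_0\|\leq1$. It is total in $\Ltwo(\GG)$, since $\I$ is a $\sigma$-weak limit of integrable elements. For $\zeta=x^{1/2}\zeta_0\in\mathscr{D}$ we have $|\zeta\rangle\langle\zeta|\leq x$, and so
\[
c(\zeta,\xi)^*c(\zeta,\xi)=(\omega_{\xi,\xi}\tens\id)\bigl(V(|\zeta\rangle\langle\zeta|\tens\I)V^*\bigr)\leq(\omega_{\xi,\xi}\tens\id)\alpha(x).
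\]
The value of $\varphi_\HH$ on the right hand side is at most $C\|\xi\|^2$, with $C$ depending only on $x$. Thus, with $\lambda$ as in (F4) for $\HH$, the formula
\[
t_\zeta\xi=\lambda\bigl(c(\zeta,\xi)\bigr)
\]
defines a bounded operator $t_\zeta\colon\Ltwo(\GG)\to\Ltwo(\HH)$.

These operators have trivial common kernel. Indeed, suppose $t_\zeta\xi=0$ for all $\zeta\in\mathscr{D}$. Since $\varphi_\HH$ is faithful and $\mathscr{D}$ is total, $c(\zeta,\xi)=0$ for all $\zeta\in\Ltwo(\GG)$. Then $V^*$ vanishes on $\xi\tens\Ltwo(\HH)$, so $\xi=0$.

They are also intertwiners. From $(\id\tens\Delta_\HH)(V^*)=V_{13}^*V_{12}^*$ we get
\[
(\omega\tens\id)\Delta_\HH\bigl(c(\zeta,\xi)\bigr)=c\bigl(\zeta,(\id\tens\omega)(V^*)\xi\bigr),\qquad\omega\in\Lone(\HH).
\]
Applying $\lambda$ yields ${\ww^\HH}^*(t_\zeta\tens\I)=(t_\zeta\tens\I)V^*$, and hence also $\ww^\HH(t_\zeta\tens\I)=(t_\zeta\tens\I)V$.

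Let $\sP\subset\Linf(\hh{\HH})\oplus\Linf(\hh{\GG})$ be the von Neumann algebra generated by the pairs
\[
\bigl((\id\tens\omega)\ww^\HH,(\id\tens\omega)V\bigr),\qquad\omega\in\Lone(\HH).
\]
The relation $yt_\zeta=t_\zeta z$ holds when $(y,z)$ is one of these pairs or its adjoint, so it holds on all of $\sP$. In particular $(0,z)\in\sP$ forces $z=0$. The first coordinate projection $\sP\to\Linf(\hh{\HH})$ is therefore injective. It is onto, since its range is a von Neumann algebra containing every $(\id\tens\omega)\ww^\HH$. Its inverse followed by the second coordinate projection is a normal extension of $\Pi$.

\smallskip
(2) $\Rightarrow$ (3). Let $\gamma$ be a normal extension. Every normal representation of a von Neumann algebra embeds in a multiple of the identity representation (\cite[Theorem IV.5.5]{Tak}). So there are a Hilbert space $\mathscr{K}$ and an isometry $v\colon\Ltwo(\GG)\to\mathscr{K}\tens\Ltwo(\HH)$ with $(\I\tens y)v=v\gamma(y)$ for $y\in\Linf(\hh{\HH})$. Consequently $(\I\tens{\ww^\HH}^*)(v\tens\I)=(v\tens\I)V^*$. Choose a normal state $\mu$ on $\B(\Ltwo(\GG))$ and define normal unital completely positive maps
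\begin{align*}
\Psi&\colon\Linf(\HH)\longrightarrow\B(\Ltwo(\GG)),&\Psi(a)&=v^*(\I\tens a)v,\\
\Phi&\colon\B(\Ltwo(\GG))\longrightarrow\Linf(\GG),&\Phi(b)&=(\mu\tens\id)\bigl(\ww^\GG(b\tens\I){\ww^\GG}^*\bigr).
\end{align*}
Since $\ww^\HH$ implements $\Delta_\HH$, the relation satisfied by $v$ gives
\[
(\Psi\tens\id)\Delta_\HH(a)=V\bigl(\Psi(a)\tens\I\bigr)V^*.
\]
Since $V_{23}$ commutes with $b_1=b\tens\I\tens\I$, equation \eqref{pent} gives
\begin{align*}
\alpha\bigl(\Phi(b)\bigr)&=(\mu\tens\id\tens\id)\bigl(V_{23}\ww^\GG_{12}\,b_1{\ww^\GG_{12}}^*V_{23}^*\bigr)\\
&=(\mu\tens\id\tens\id)\bigl(\ww^\GG_{12}V_{13}\,b_1V_{13}^*{\ww^\GG_{12}}^*\bigr)
=(\Phi\tens\id)\bigl(V(b\tens\I)V^*\bigr).
\end{align*}
Hence $E=\Phi\circ\Psi$ satisfies $\alpha\circ E=(E\tens\id)\circ\Delta_\HH$.

\smallskip
(3) $\Rightarrow$ (1). Let $a\in\Linf(\HH)_+$ have $\varphi_\HH(a)<\infty$. For $\omega\in\Lone(\GG)_+$ left invariance \eqref{inv} gives
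\begin{equation}\label{Bruhat}
\varphi_\HH\bigl((\omega\tens\id)\alpha(E(a))\bigr)=\varphi_\HH\bigl((\omega\circ E\tens\id)\Delta_\HH(a)\bigr)=\omega(\I)\varphi_\HH(a),
\end{equation}
so $E(a)$ is integrable. As $\varphi_\HH$ is semifinite, there is a net of such elements $a_i$ increasing to $\I$. Then $E(a_i)$ increases to $\I$, and $\alpha$ is integrable by Section \ref{act}.
\end{proof}

\begin{remark}
If $\varphi_\HH(a)=1$, then \eqref{Bruhat} reads $(\id\tens\varphi_\HH)\alpha(E(a))=\I$. Thus $E(a)$ is a measurable analog of the Bruhat function of a closed subgroup.
\end{remark}

\section{Integrable homomorphisms and quantum subgroups}\label{Main}

We can now prove the theorem of Kasprzak, Khosravi and So{\l}tan.

\begin{theorem}\label{main}
Let $\Pi\colon\HH\to\GG$ be a homomorphism of locally compact quantum groups. The associated action $\alpha$ is integrable if and only if
\begin{enumerate}
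\item $\hh{\HH/\!\ker\Pi}$ is an open quantum subgroup of $\hh{\HH}$, and
\item $\HH/\!\ker\Pi\cong\IM$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the notation of Section \ref{ImKer}. If (1) and (2) hold, then $Q$ and $\Pi_0$ have normal extensions $\Theta$ and $\gamma_0$ by Proposition \ref{dict}. We have
\[
(\gamma_0\circ\Theta\tens\id)\ww^\HH=(\gamma_0\tens\id)\ww^\KK=V,
\]
so $\gamma_0\circ\Theta$ is a normal extension of $\Pi$. By Theorem \ref{crit}, $\alpha$ is integrable.

Conversely, let $\alpha$ be integrable and fix a normal state $\omega$ on $\Linf(\GG)$. For integrable $x$ the positive element $(\omega\tens\id)\alpha(x)$ lies in $\Linf(\KK)$ and has finite weight $\varphi_\HH$. These elements approximate $\I$ $\sigma$-weakly, so the left ideal $\fN_\HH\cap\Linf(\KK)$ is $\sigma$-weakly dense in $\Linf(\KK)$. In other words, the restriction of $\varphi_\HH$ to $\Linf(\KK)$ is semifinite. This has two consequences.

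First, $\Linf(\KK)_+$ contains a net of elements of finite weight $\varphi_\HH$ increasing to $\I$. By \eqref{inv} they are integrable for the restriction of $\Delta_\HH$ to $\Linf(\KK)$. Thus the action associated to $Q$ is integrable.

Second, the restricted weight is n.s.f.~and left invariant, so it is a multiple of $\varphi_\KK$ by (F1). Hence $\alpha$ has the same integrable elements whether it is viewed as an action of $\HH$ or of $\KK$. Thus the action associated to $\Pi_0$ is integrable.

By Theorem \ref{crit} both $Q$ and $\Pi_0$ have normal extensions, and Proposition \ref{dict} gives (1) and (2).
\end{proof}

The results of \cite{KKS} on closed quantum subgroups (Theorem 6.2 and Corollaries 6.5 and 6.6 there) follow as well.

\begin{corollary}
For a homomorphism $\Pi\colon\HH\to\GG$ with associated action $\alpha$ the following are equivalent:
\begin{enumerate}
\item $\Pi$ identifies $\HH$ with a closed quantum subgroup of $\GG$;
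\item $\Pi$ identifies $\HH$ with a Woronowicz-closed quantum subgroup of $\GG$, and $\alpha$ is integrable;
\item $\alpha$ is free and integrable.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) $\Rightarrow$ (2). Let $\gamma$ be the injective normal extension of $\Pi$. By Theorem \ref{crit}, $\alpha$ is integrable. Every normal functional on $\Linf(\hh{\HH})$ has the form $\phi\circ\gamma$ with $\phi\in\Lone(\hh{\GG})$. So the slices $(\phi\tens\id)V=(\phi\circ\gamma\tens\id)\ww^\HH$ form a norm dense subset of $\C_0(\HH)$.

(2) $\Rightarrow$ (3). Let $\sM\subset\Linf(\HH)$ be the von Neumann algebra generated by the slices $(\omega\tens\id)\alpha(x)$. By \eqref{pent},
\[
V_{13}={\ww^\GG_{12}}^*\,(\id\tens\alpha)(\ww^\GG)\in\Linf(\hh{\GG})\vtens\Linf(\GG)\vtens\sM.
\]
Hence $\sM$ contains all $(\phi\tens\id)V$, and these are $\sigma$-weakly dense in $\Linf(\HH)$.

(3) $\Rightarrow$ (1). Since $\alpha$ takes values in $\Linf(\GG)\vtens\Linf(\KK)$, freeness implies $\KK=\HH$ and $\Pi_0=\Pi$. Theorem \ref{crit} provides a normal extension of $\Pi$, and it is injective by Lemma \ref{inj}.
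\end{proof}

\section{Appendix: classical groups}

Let $\Pi\colon H\to G$ be a continuous homomorphism of locally compact groups. The associated action is $\alpha(f)(g,h)=f(g\Pi(h))$, and the slices $(\phi\tens\id)V$ are the functions $u\circ\Pi$ with $u$ in the Fourier algebra $\mathrm{A}(G)$. The classical form of the theorem (\cite[Theorem 7.1]{KKS}) can be read off from Theorem \ref{crit}.

\begin{theorem}
The action $\alpha$ is integrable if and only if $\ker\Pi$ is compact, $\Pi(H)$ is closed, and the induced map $H/\!\ker\Pi\to\Pi(H)$ is a homeomorphism.
\end{theorem}

\begin{proof}
The three conditions together say that $\Pi$ is a proper map (see e.g.~\cite[Corollary 2.5]{CLL}).

If $\alpha$ is integrable, then $\Pi$ has a normal extension $\gamma$. Each $u\circ\Pi$ with $u\in\mathrm{A}(G)$ is then of the form $(\phi\circ\gamma\tens\id)\ww^H$, so it lies in $\C_0(H)$. Given a compact set $S\subset G$, choose $u\in\mathrm{A}(G)$ equal to $1$ on $S$. Then $\Pi^{-1}(S)$ is a closed subset of the compact set $\{|u\circ\Pi|\geq1\}$. So $\Pi$ is proper.

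Conversely, let $\Pi$ be proper and let $f\geq0$ be continuous with compact support $S$. For each $g$, the function $h\mapsto f(g\Pi(h))$ vanishes outside a left translate of the compact set $\Pi^{-1}(S^{-1}S)$. Its left Haar integral is therefore bounded independently of $g$. Thus $f$ is integrable, and such functions are $\sigma$-weakly dense in $\Linf(G)_+$.
\end{proof}

\end{document}
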